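\documentclass[12pt]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ac}{\mathrm{ac}}

\begin{document}
\title[Monge-Amp\`ere operators in Bott-Chern classes]{On the range of the complex Monge-Amp\`ere operator and the volume of pseudoeffective Bott-Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta$ be a smooth real closed $(1,1)$-form on a compact Hermitian manifold of dimension $n$, and let $M(\beta)$ be the infimum of Demailly's index-zero Morse integrals over its Bott-Chern class. We assume neither a bounded potential nor the bounded mass property. If $n\leq 4$, we prove that $M(\beta)$ equals Boucksom's volume, and that every non-pluripolar measure of this mass is the Monge-Amp\`ere measure of a $\beta$-psh function. The same holds in any dimension if the non-pluripolar products of degree at most $n-3$ of a current with minimal singularities have finite mass. With no restriction on the manifold, $M(\beta)>0$ implies that the class contains a current which is strictly positive outside a pluripolar set, at a polynomial rate.
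\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\omega)$ be a connected compact Hermitian manifold of dimension $n\geq2$, and let $\beta$ be a smooth real closed $(1,1)$-form. We write $dd^c=\frac{i}{\pi}\partial\bar\partial$ and $\beta_u=\beta+dd^cu$. The set $\PSH(X,\beta)$ consists of the quasi-plurisubharmonic functions $u\not\equiv-\infty$ with $\beta_u\geq0$. If it is not empty, $\beta$ is called pseudoeffective, and
\[V:=\sup\{u\in\PSH(X,\beta):u\leq0\}\]
is a $\beta$-psh function with minimal singularities. We study the equation
\begin{equation}\label{eq:MA}
\langle\beta_\varphi^n\rangle=\mu,\qquad \varphi\in\PSH(X,\beta),
\end{equation}
where $\mu$ is a non-pluripolar positive Radon measure and $\langle\cdot\rangle$ is the non-pluripolar product.

On K\"ahler manifolds, \eqref{eq:MA} was solved in \cite{GZ07,BEGZ10}. Li, Wang and Zhou \cite{LWZ24} solved it on Hermitian manifolds when $\beta$ has a continuous potential and the associated capacity characterizes pluripolar sets; see also \cite{LWZ23,Sal24,PSWZ25}. A bounded potential gives, by Stokes' theorem, the bound $\int_X\beta^n$ for all Monge-Amp\`ere masses. For unbounded potentials the usual substitute is the bounded mass property of $X$ \cite{GL22,BGL25,Li26}. Xia and Zhang \cite{XZ26} have shown that this property fails already in dimension three.

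The first question is therefore which total mass $\mu$ should have. There are two candidates:
\[
M(\beta):=\inf_{h\in C^\infty(X)}\int_{\{\beta_h>0\}}\beta_h^n,
\qquad
\mathrm{vol}(\beta):=\sup_{\varphi\in\PSH(X,\beta)}\int_X(\beta_\varphi)_{\ac}^n .
\]
The first is Demailly's Morse infimum \cite{Dem10}. The second is Boucksom's volume \cite{Bou02}, where $T_{\ac}$ denotes the absolutely continuous part of $T$.

\begin{thm}\label{thm:A}
Let $\beta$ be pseudoeffective. Assume one of the following:
\begin{itemize}
\item[(i)] $n\leq4$;
\item[(ii)] $n\leq 6$ and $dd^c\omega\leq0$;
\item[(iii)] $\int_X\langle\beta_V^q\rangle\wedge\omega^{n-q}<+\infty$ for all $q\leq n-3$.
\end{itemize}
Then
\begin{equation}\label{eq:vol}
\mathrm{vol}(\beta)=\max_{\varphi\in\PSH(X,\beta)}\int_X\langle\beta_\varphi^n\rangle=M(\beta).
\end{equation}
Moreover, for a positive Radon measure $\mu$ of this mass, equation \eqref{eq:MA} has a solution if and only if $\mu$ is non-pluripolar.
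\end{thm}

\begin{rem}
Condition {\rm(iii)} holds if $\beta$ has a bounded potential, and then the common value in \eqref{eq:vol} is $\int_X\beta^n$. Thus the two conditions shown to be equivalent in \cite[Theorem 1.5]{LWZ24} are always satisfied. The point of Theorem \ref{thm:A} is that $V$ may be singular along an arbitrary pluripolar set. In case {\rm(i)} nothing is assumed about the metric or the singularities.
\end{rem}

The existence part comes from a statement which holds on every compact complex manifold.

\begin{thm}\label{thm:B}
Let $n$ be arbitrary and assume $M(\beta)>0$.
\begin{itemize}
\item[(1)] For every non-pluripolar measure $\mu$ with $\mu(X)\leq M(\beta)$, there is $\varphi\in\PSH(X,\beta)$ with $\langle\beta_\varphi^n\rangle\geq\mu$.
\item[(2)] Let $x_1,\dots,x_N$ be distinct points and let $\tau_i>0$ satisfy $\sum\tau_i^n\leq M(\beta)$. Then there is $\varphi\in\PSH(X,\beta)$ with $\varphi\leq\tau_i\log|z-x_i|+O(1)$ near each $x_i$.
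\item[(3)] There are $c>0$ and $\rho\in\PSH(X,\beta)$, $\rho\leq-1$, with
\[\beta+dd^c\rho\geq c\,(-\rho)^{-n}\,\omega .\]
\end{itemize}
\end{thm}

\begin{cor}\label{cor:C}
Let $T=\beta+dd^c\varphi$ be a closed positive current on a compact complex fourfold with $\langle T^4\rangle\neq0$. Then $\int_X\langle T^4\rangle\leq M(\beta)<+\infty$, and all conclusions of Theorem \ref{thm:B} hold for its class.
\end{cor}

\begin{rem}
Demailly conjectured that $M(\beta)$ is the volume computed with K\"ahler currents, which is zero if the class contains none \cite{Dem10,KT21}. This is known on manifolds of Fujiki class $\mathcal C$ \cite{Tos26,LMMQ26}. Boucksom \cite{Bou02} conjectured that $\mathrm{vol}(\beta)>0$ implies the existence of a K\"ahler current. This is proved in \cite{BGL25} under the bounded mass property, and integral classes are treated in \cite{Pop08}. We use neither result.

Identity \eqref{eq:vol} is Demailly's formula for Boucksom's volume. It shows that the two conjectures are equivalent on fourfolds. Theorem \ref{thm:B}{\rm(2)} is the conclusion conjectured by Tosatti and Weinkove \cite{TW12} for nef classes, with $M(\beta)$ in place of $\int_X\beta^n$.

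We do not obtain a K\"ahler current, since the bound in Theorem \ref{thm:B}{\rm(3)} degenerates on $\{\rho=-\infty\}$. Nor do we prove $M(\beta)\geq\int_X\beta^n$ for nef classes. So this paper does not settle the two conjectures above, or that of Demailly and P\u aun \cite{DP04}.
\end{rem}

The main step is the inequality $\int_X\langle\beta_\varphi^n\rangle\leq M(\beta)$. We compare $\varphi$ with the solution of a Monge-Amp\`ere equation for $\beta+3\varepsilon\omega$. A second obstacle keeps this solution at bounded distance from the truncation of $\varphi$ at depth $A\sim1/\varepsilon$. The torsion of $\omega$ then costs $1/A$ times a mass of degree $n-2$ of that truncation. In dimension four the Chern-Levine-Nirenberg inequality only bounds this mass by $O(A)$. The closedness of non-pluripolar products improves the bound to $o(A)$, which is what is needed.

The paper is organized as follows. Section \ref{s:pre} contains the estimates for mixed masses. In Section \ref{s:mass} we prove the upper bound for the Monge-Amp\`ere mass. In Section \ref{s:range} we construct subsolutions and prove Theorem \ref{thm:A}. In Section \ref{s:pos} we complete the proofs of Theorem \ref{thm:B} and Corollary \ref{cor:C}.

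\section{Preliminaries}\label{s:pre}

After multiplying $\omega$ by a constant, we assume throughout that $-\omega\leq\beta\leq\omega$. For $\varphi\in\PSH(X,\beta)$ and $A>0$, the function $\varphi^{(A)}:=\max\{\varphi,-A\}$ is bounded and $\omega$-psh. The non-pluripolar product is
\[\langle\beta_\varphi^q\rangle:=\lim_{A\to\infty}\one_{\{\varphi>-A\}}(\beta+dd^c\varphi^{(A)})^q .\]
This is an increasing limit of positive currents, and its mass may be infinite.

We use the following known results.
\begin{itemize}
\item[(F1)] Products of bounded quasi-psh functions are local in the plurifine topology. Suppose that uniformly bounded $C\omega$-psh functions $u_j$ converge to $u$ in capacity, for instance by decreasing. Then $F(u_j)(dd^cu_j)^q\to F(u)(dd^cu)^q$ weakly for every continuous $F$ \cite{BT87,GZ17}.
\item[(F2)] If $\langle\beta_\varphi^q\rangle$ has finite mass, then it is closed \cite[Theorem 1.8]{BEGZ10}. This is a local statement.
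\item[(F3)] Every $\varphi\in\PSH(X,\beta)$ is the decreasing limit of quasi-psh functions $\psi_j$ with analytic singularities, smooth where finite, such that $\beta+dd^c\psi_j\geq-\delta_j\omega$ and $\delta_j\to0$ (Demailly; see \cite[Theorem 3.2]{DP04}).
\item[(F4)] Given a Hermitian form $\theta$, a smooth positive volume form $\nu$ and $\lambda>0$, there is a smooth $u$ with $\theta+dd^cu>0$ and $(\theta+dd^cu)^n=e^{\lambda u}\nu$ \cite{Che87}.
\item[(F5)] A non-pluripolar measure $\mu$ is locally of the form $f(dd^cv)^n$, with $v$ bounded and psh and $f$ integrable. If uniformly bounded $\omega$-psh functions $u_j$ converge to an $\omega$-psh function $u$ in $L^1(X,\omega^n)$, then $\int u_j\,d\mu\to\int u\,d\mu$ \cite{Ceg98,GZ07}.
\end{itemize}

We also need the inequality
\begin{equation}\label{eq:ac}
(\beta_\varphi)_{\ac}^q\wedge\omega^{n-q}\leq\langle\beta_\varphi^q\rangle\wedge\omega^{n-q}.
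\end{equation}
To see it, let $u_j\searrow u$ be convolutions of a local potential of $\beta_\varphi$. Then $dd^cu_j\to(\beta_\varphi)_{\ac}$ almost everywhere. Apply Fatou's lemma and the local form of (F1) to $(u_j+k)^+(dd^cu_j)^q\wedge\omega^{n-q}$, for each $k$.

For a bounded $4\omega$-psh function $u$ and $0\leq q\leq n$, put
\[m_q(u):=\int_X(5\omega+dd^cu)^q\wedge\omega^{n-q}.\]
Since $5\omega+dd^cu\geq\omega$, we have $m_{q-1}(u)\leq m_q(u)$.

\begin{lem}\label{lem:CLN}
There is $C=C(X,\omega)$ such that, for bounded $4\omega$-psh functions $u,v$ with $|u-v|\leq s$,
\[m_q(u)\leq C(1+s)^q\,m_q(v).\]
\end{lem}
\begin{proof}
Let $u_t=v+t(u-v)$ and $\Omega_t=5\omega+dd^cu_t$ for $0\leq t\leq1$. By Stokes' theorem,
\[\frac{d}{dt}m_q(u_t)=q\int_X(u-v)\,dd^c\big(\Omega_t^{q-1}\wedge\omega^{n-q}\big).\]
The last current is a sum of terms $\Omega_t^j\wedge\Psi_j$ with $j\leq q-1$, where the smooth forms $\Psi_j$ depend only on $\omega$. Hence $|\frac{d}{dt}m_q(u_t)|\leq Cs\,m_{q-1}(u_t)$. The estimate follows for all $u_t$ by induction on $q$.
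\end{proof}

\begin{lem}\label{lem:growth}
Let $\varphi\in\PSH(X,\beta)$ and $1\leq q\leq n$. If $\langle\beta_\varphi^j\rangle$ has finite mass for all $j\leq q-1$, then $m_q(\varphi^{(A)})=o(A)$ as $A\to\infty$. Without any assumption,
\[m_2(\varphi^{(A)})=o(A),\qquad\text{and}\qquad m_3(\varphi^{(A)})=o(A^2)\ \text{ if }n\geq3.\]
\end{lem}
\begin{proof}
We may assume $\varphi\leq0$. The number $m_q(\varphi^{(A)})$ is a fixed linear combination of
\[I_j(A):=\int_X(dd^c\varphi^{(A)})^j\wedge\omega^{n-j},\qquad 0\leq j\leq q.\]
For $j\geq1$, Stokes' theorem gives
\begin{equation}\label{eq:Ij}
I_j(A)=\int_X(\varphi^{(A)}+A)\,(dd^c\varphi^{(A)})^{j-1}\wedge dd^c\omega^{n-j}.
\end{equation}
The factor $\varphi^{(A)}+A=(\varphi+A)^+$ vanishes outside $\{\varphi>-A\}$. On that set $(dd^c\varphi^{(A)})^{j-1}$ coincides with
\[R:=\sum_{i=0}^{j-1}\binom{j-1}{i}\langle\beta_\varphi^i\rangle\wedge(-\beta)^{j-1-i}.\]
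For $j\leq q$ this current has finite mass and does not charge $\{\varphi=-\infty\}$. It is closed by (F2). By dominated convergence,
\[\frac{I_j(A)}{A}=\int_X\Big(1+\frac{\varphi}{A}\Big)^+R\wedge dd^c\omega^{n-j}\longrightarrow\int_XR\wedge dd^c\omega^{n-j}=0 .\]
This proves the first assertion. It applies to $q=2$, because $\langle\beta_\varphi\rangle\leq\beta_\varphi$. Finally, \eqref{eq:Ij} gives $|I_3(A)|\leq CA\,m_2(\varphi^{(A)})=o(A^2)$.
\end{proof}

\begin{defn}\label{def:tame}
A function $\varphi\in\PSH(X,\beta)$ is called tame if one of the following holds:
\begin{itemize}
\item[(a)] $m_{n-2}(\varphi^{(A)})=o(A)$;
\item[(b)] $n\geq3$, $dd^c\omega\leq0$ and $m_{n-3}(\varphi^{(A)})=o(A^2)$.
\end{itemize}
\end{defn}

\begin{rem}\label{rem:tame}
By Lemma \ref{lem:growth}, $V$ is tame in each of the cases {\rm(i)--(iii)} of Theorem \ref{thm:A}. By Lemma \ref{lem:CLN}, a $\beta$-psh function which differs from a tame one by a bounded function is tame.
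\end{rem}

\section{Upper bound for the Monge-Amp\`ere mass}\label{s:mass}

For a real $(1,1)$-form $\theta$ we write $\theta_+^n:=\one_{\{\theta>0\}}\theta^n$. This is a locally Lipschitz function of the coefficients of $\theta$.

The proof below uses Berman's approximation of envelopes by Monge-Amp\`ere equations with a large exponent \cite{Ber19}. It also uses a comparison inequality with torsion terms, in the spirit of Ko\l odziej and Nguyen \cite{KN15}.

\begin{thm}\label{thm:mass}
If $\varphi\in\PSH(X,\beta)$ is tame, then $\int_X\langle\beta_\varphi^n\rangle\leq M(\beta)$.
\end{thm}

\begin{proof}
We may assume $\varphi\leq-1$. Fix a smooth function $h\geq0$ and put $H=\max_Xh$. It suffices to show that
\begin{equation}\label{eq:goal}
\int_{\{\varphi\geq H-s+1\}}\langle\beta_\varphi^n\rangle\leq\int_X(\beta_h)_+^n
\end{equation}
for every $s\geq1$. Fix $s$. For large $A$, put
\[\varepsilon:=\frac{s+1}{A-2}<\frac14 .\]

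\emph{Step 1. A smooth truncation of $\varphi$ and a barrier.}
Let $\psi_j,\delta_j$ be given by (F3). Take $j$ so large that $\psi_j\leq0$ and $\delta_j\leq\varepsilon$. Let $\kappa$ be a smooth convex non-decreasing function with $\kappa(t)=t$ for $t\geq-A+1$ and $\kappa(t)=-A$ for $t\leq-A-1$. Then
\[\phi=\phi_j:=\kappa(\psi_j)\]
is smooth on $X$ and $-A\leq\phi\leq0$. Moreover
\[\beta+dd^c\phi\geq(1-\kappa'(\psi_j))\beta-\varepsilon\omega .\]
Let $0\leq\eta\leq1$ be a smooth function equal to $1$ on $(-\infty,-A+1]$ and to $0$ on $[-A+2,\infty)$. Then $\beta+dd^c\phi\geq-(\varepsilon+\eta(\phi))\omega$. Set
\[\theta:=\beta+(3\varepsilon+\eta(\phi))\,\omega\leq4\omega,\qquad b:=(1-\varepsilon)\phi .\]
Since $\beta_b=(1-\varepsilon)\beta_\phi+\varepsilon\beta$, both $\theta_\phi=\theta+dd^c\phi$ and $\theta_b=\theta+dd^cb$ dominate $\varepsilon\omega$.

\emph{Step 2. An equation with two obstacles.}
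Fix a smooth positive volume form $\mu_0\geq(\beta_h)_+^n$. For a constant $C_h$ depending only on $\beta_h$ and $\omega$, we have
\[\mu_1:=\mu_0+C_h(3\varepsilon+\eta(\phi))\,\omega^n\geq(\theta_h)_+^n .\]
Let $\lambda>0$. By (F4), applied with the Hermitian form $\theta_b$, there is a smooth $u$ with $\theta_u>0$ and
\begin{equation}\label{eq:two}
\theta_u^n=e^{\lambda(u-h)}\mu_1+e^{\lambda(u-b-s-2)}\,\theta_b^n .
\end{equation}
At a maximum point of $u-h$ we have $0<\theta_u\leq\theta_h$, hence $\theta_u^n\leq\mu_1$. So $u\leq h$ on $X$. In the same way $u\leq b+s+2$.

At a minimum point of $u-b$ we have $\theta_u\geq\theta_b$. Since $b\leq0\leq h$, equation \eqref{eq:two} gives there
\[\theta_b^n\leq e^{\lambda(u-b)}(\mu_1+\theta_b^n).\]
So $u\geq b-1$ on $X$ for all large $\lambda$. The function $w:=u-\phi$ therefore satisfies
\begin{equation}\label{eq:w}
\varepsilon|\phi|-1\leq w\leq\varepsilon|\phi|+s+2,\qquad |w|\leq6s,\qquad w\leq H-\phi .
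\end{equation}

Consider the open set $G:=\{w<s\}$. On $G$ we have $|\phi|<(s+1)/\varepsilon=A-2$ and $u-b=w-\varepsilon|\phi|<s$. Hence
\begin{equation}\label{eq:G}
\theta=\beta+3\varepsilon\omega\qquad\text{and}\qquad\theta_u^n\leq\mu_1+e^{-2\lambda}\theta_b^n\qquad\text{on }G.
\end{equation}

\emph{Step 3. Comparison of $u$ and $\phi$.}
Let $\chi$ be a smooth non-increasing function equal to $1$ on $(-\infty,s-1]$ and to $0$ on $[s,\infty)$. Put $\Xi(t):=-\int_t^\infty\chi$. Then $\Xi$ is concave, so
\[\chi(w)\,dd^cw\geq dd^c\,\Xi(w).\]
Also $-2s\leq\Xi(w)\leq0$, and $\Xi(w)=0$ outside $G$. The forms $\Theta_t:=\theta+dd^c(\phi+tw)$ are positive for $0\leq t\leq1$. By Stokes' theorem,
\begin{align*}
\int_X\chi(w)\,(\theta_u^n-\theta_\phi^n)
&=n\int_0^1dt\int_X\chi(w)\,dd^cw\wedge\Theta_t^{n-1}\\
&\geq n\int_0^1dt\int_G\Xi(w)\,dd^c\Theta_t^{n-1}.
\end{align*}
Since $\beta$ is closed, \eqref{eq:G} gives on $G$
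\[dd^c\Theta_t^{n-1}=3\varepsilon(n-1)\,dd^c\omega\wedge\Theta_t^{n-2}+9\varepsilon^2(n-1)(n-2)\,d\omega\wedge d^c\omega\wedge\Theta_t^{n-3},\]
where the second term is absent if $n=2$. If $dd^c\omega\leq0$, the product of the first term with $\Xi(w)$ is non-negative and can be dropped.

For a bounded $4\omega$-psh function $v$, set
\[E(v):=\begin{cases}\varepsilon\,m_{n-2}(v)&\text{in case (a) of Definition \ref{def:tame}},\\ \varepsilon^2m_{n-3}(v)&\text{in case (b)}.\end{cases}\]
The function $\phi+tw$ is $4\omega$-psh, and $0<\Theta_t\leq5\omega+dd^c(\phi+tw)$. In both cases we get
\[\int_G\Xi(w)\,dd^c\Theta_t^{n-1}\geq-Cs\,E(\phi+tw)\geq-C_s\,E(\phi).\]
The last inequality follows from Lemma \ref{lem:CLN} and $|w|\leq6s$. This is where the second obstacle is used. Here and below, $C_s$ depends only on $X$, $\omega$ and $s$.

By \eqref{eq:w}, $\chi(w)\geq\chi(H-\phi)$. Using \eqref{eq:G} and letting $\lambda\to\infty$, we obtain
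\begin{equation}\label{eq:j}
\int_X\chi(H-\phi_j)\,(\beta+3\varepsilon\omega+dd^c\phi_j)^n\leq\int_X\mu_1+C_s\,E(\phi_j).
\end{equation}

\emph{Step 4. Passage to the limit.}
As $j\to\infty$, $\phi_j$ decreases to the bounded $\omega$-psh function $\kappa(\varphi)$. This function equals $\varphi$ on $\{\varphi>-A+1\}$, and $H-s>-A+1$. By (F1), the left-hand side of \eqref{eq:j} converges, and its limit is at least the left-hand side of \eqref{eq:goal}.

By (F1), $E(\phi_j)\to E(\kappa(\varphi))$. Since $|\kappa(\varphi)-\varphi^{(A)}|\leq1$, Lemma \ref{lem:CLN} gives $E(\kappa(\varphi))\leq CE(\varphi^{(A)})$. Finally, $\phi_j\geq\varphi$, so $\eta(\phi_j)\leq\one_{\{\varphi<-A+2\}}$. Therefore
\[
\int_{\{\varphi\geq H-s+1\}}\langle\beta_\varphi^n\rangle\leq\int_X\mu_0+C_h\Big(3\varepsilon\int_X\omega^n+\int_{\{\varphi<-A+2\}}\omega^n\Big)+C_s\,E(\varphi^{(A)}).
\]
Let $A\to\infty$. Since $\varepsilon=(s+1)/(A-2)$ and $\varphi$ is tame, $E(\varphi^{(A)})\to0$. The middle term tends to zero as well. Letting $\mu_0$ approach the continuous form $(\beta_h)_+^n$, we obtain \eqref{eq:goal}.
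\end{proof}

\begin{cor}\label{cor:mass}
If $V$ is tame, then $\int_X\langle\beta_\varphi^n\rangle\leq M(\beta)$ for every $\varphi\in\PSH(X,\beta)$.
\end{cor}
\begin{proof}
We may assume $\varphi\leq0$, so that $\varphi\leq V$. The function $\max\{\varphi,V-k\}$ is tame by Remark \ref{rem:tame}. By Theorem \ref{thm:mass} and plurifine locality,
\[\int_{\{\varphi>V-k\}}\langle\beta_\varphi^n\rangle\leq M(\beta).\]
As $k\to\infty$, these sets increase to $\{\varphi>-\infty\}$.
\end{proof}

\section{Characterization of the range of the Monge-Amp\`ere operator}\label{s:range}

A Hermitian form $g$ is Gauduchon if $dd^cg^{n-1}=0$. Such forms exist on every compact complex manifold. The next lemma is Lamari's separation argument \cite{Lam99}, in the form given to it by Tosatti \cite[Proposition 2.3]{Tos26}.

\begin{lem}\label{lem:HB}
Let $\mathcal K$ be a non-empty, convex, weakly closed set of positive $(1,1)$-currents, stable under addition of positive currents. Assume that for every Gauduchon form $g$ there is $\xi\in\mathcal K$ with
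\[\int_X\xi\wedge g^{n-1}\leq\int_X\beta\wedge g^{n-1}.\]
Then $\beta_\varphi\in\mathcal K$ for some $\varphi\in\PSH(X,\beta)$.
\end{lem}
\begin{proof}
Fix a Gauduchon form $g_0$. Let $\mathcal B$ be the space of currents $dd^cu$, with $u$ a real distribution. It is weakly closed, because $u\mapsto dd^cu\wedge g_0^{n-1}$ is elliptic.

The functional $S\mapsto\int S\wedge g_0^{n-1}$ vanishes on $\mathcal B$, and its sublevel sets in $\mathcal K$ are compact. Hence the convex set $\mathcal K+\mathcal B$ is closed.

Suppose $\beta\notin\mathcal K+\mathcal B$. By the Hahn-Banach theorem there is a smooth real $(n-1,n-1)$-form $\Omega$ with
\[\int_XS\wedge\Omega\geq\int_X\beta\wedge\Omega+1\qquad\text{for all }S\in\mathcal K+\mathcal B.\]
This forces $dd^c\Omega=0$ and $\Omega\geq0$. For $\delta>0$ we can write $\Omega+\delta g_0^{n-1}=g^{n-1}$ with $g$ Gauduchon. For small $\delta$, this $g$ contradicts the assumption.
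\end{proof}

The use of a linear equation in the next proof follows Liu, Ma, Marinescu and Qin \cite[Proposition 5.3]{LMMQ26}, who work on K\"ahler manifolds.

\begin{lem}\label{lem:acsub}
Assume $M(\beta)>0$. Let $\mu=f\omega^n$ with $0\leq f\in L^1$ and $\mu(X)\leq M(\beta)$. Then there is $\varphi\in\PSH(X,\beta)$ with $(\beta_\varphi)_{\ac}^n\geq\mu$.
\end{lem}
\begin{proof}
For a Hermitian form $g$, put $\xi_g:=(\mu/g^n)^{1/n}g$, so that $\xi_g^n=\mu$. Let $\mathcal K$ be the set of positive currents $\xi$ with $\xi_{\ac}^n\geq\mu$. By the arithmetic-geometric mean inequality, $\xi\in\mathcal K$ if and only if $\xi\geq0$ and $\xi\wedge g^{n-1}\geq\xi_g\wedge g^{n-1}$ for all Hermitian $g$. So $\mathcal K$ is convex and closed. By Lemma \ref{lem:HB}, it suffices to prove
\begin{equation}\label{eq:dual}
\int_X\xi_g\wedge g^{n-1}\leq\int_X\beta\wedge g^{n-1}
\end{equation}
for every Gauduchon form $g$.

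By approximation in $L^1$, we may assume that $f$ is smooth and positive. The image of the elliptic operator $h\mapsto dd^ch\wedge g^{n-1}$ consists of the top-degree forms of integral zero. So there are a smooth function $h$ and a constant $c$ with
\[\beta_h\wedge g^{n-1}=c\,\xi_g\wedge g^{n-1}.\]
The set $\{\beta_h>0\}$ is not empty, since $M(\beta)>0$. Hence $c>0$. On this set $\beta_h^n\leq c^n\mu$, by the arithmetic-geometric mean inequality. Thus $M(\beta)\leq c^n\mu(X)$, so $c\geq1$. This proves \eqref{eq:dual}.
\end{proof}

To pass to singular measures we adapt Cegrell's approximation method \cite{Ceg98}. For a finite signed measure $\nu$, put
\[\|\nu\|_*:=\sup\Big\{\Big|\int_X\psi\,d\nu\Big|:\ \psi\in\PSH(X,\omega),\ -1\leq\psi\leq0\Big\}.\]
If $0\leq\psi\leq1$ is $\omega$-psh, then $\psi^2$ is $2\omega$-psh. Hence the real span $\mathcal A$ of the bounded $\omega$-psh functions is an algebra containing $C^\infty(X)$. If $\|\nu_j\|_*\to0$, then $\int F\,d\nu_j\to0$ for every $F\in\mathcal A$.

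\begin{lem}\label{lem:dense}
Every non-pluripolar measure $\mu$ is a limit, for $\|\cdot\|_*$, of smooth positive volume forms.
\end{lem}
\begin{proof}
The norm $\|\cdot\|_*$ is bounded by the total variation. By (F5) and a partition of unity, it suffices to treat $\mu=f(dd^cv)^n$. Here $v$ is bounded and psh in a coordinate ball, and $f\geq0$ is smooth with compact support in the ball.

Let $v_j\searrow v$ be convolutions. For $\psi$ as in the definition of $\|\cdot\|_*$,
\[\int f\psi\,\big((dd^cv_j)^n-(dd^cv)^n\big)=\sum_{l=0}^{n-1}\int(v_j-v)\,dd^c(f\psi)\wedge(dd^cv_j)^l\wedge(dd^cv)^{n-1-l}.\]
Near the support of $f$, the function $f\psi$ is a difference of two psh functions bounded independently of $\psi$. So the measures integrated against $v_j-v$ have total variation dominated by a fixed multiple of the Bedford-Taylor capacity. Since $v_j\to v$ in capacity, the right-hand side tends to zero uniformly in $\psi$. We take $\mu_j=f(dd^cv_j)^n+\omega^n/j$.
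\end{proof}

\begin{lem}\label{lem:closed}
Let $\varphi_j\to\varphi$ in $L^1$, with $\varphi_j,\varphi\in\PSH(X,\beta)$ non-positive. Let $\mu_j$ be positive measures with $\langle\beta_{\varphi_j}^n\rangle\geq\mu_j$. If $\mu$ is non-pluripolar and $\|\mu_j-\mu\|_*\to0$, then $\langle\beta_\varphi^n\rangle\geq\mu$.
\end{lem}
\begin{proof}
Fix $k\geq1$, and put $a_j=\varphi_j^{(k)}$ and $a=\varphi^{(k)}$. Both $a_j$ and $\max\{a_j,a\}$ are $\omega$-psh, take values in $[-k,0]$, and converge to $a$ in $L^1$. By (F5),
\[\int_X(a-a_j)^+d\mu_j\leq\int_X(\max\{a_j,a\}-a_j)\,d\mu+2k\|\mu_j-\mu\|_*\longrightarrow0 .\]
So there are $\varepsilon_j>0$ with $\varepsilon_j\to0$ and $\mu_j(\{a_j\leq a-\varepsilon_j\})\to0$. Put
\[c_j:=\max\{a_j,a-\varepsilon_j\}=\max\{\varphi_j,\varphi-\varepsilon_j\}^{(k)} .\]
We have $a-\varepsilon_j\leq c_j\leq(\sup_{l\geq j}c_l)^*$, and the last sequence decreases to $a$. Hence $c_j\to a$ in capacity. By plurifine locality,
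\[(c_j+k)\,\beta_{c_j}^n\geq(c_j+k)\,\one_{\{a_j>a-\varepsilon_j\}}\,\mu_j\geq(a+k-\varepsilon_j)\,\one_{\{a_j>a-\varepsilon_j\}}\,\mu_j .\]
The left-hand side converges weakly to $(a+k)\beta_a^n$ by (F1). The right-hand side converges weakly to $(a+k)\mu$, because the product of $a+k$ with a smooth function lies in $\mathcal A$.

Thus $\langle\beta_\varphi^n\rangle\geq\mu$ on $\{\varphi>-k\}$. Since $\mu(\{\varphi=-\infty\})=0$, we conclude by letting $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}{\rm(1)}]
By Lemma \ref{lem:dense}, there are smooth positive volume forms $\mu_j$ with $\|\mu_j-\mu\|_*\to0$. Multiplying them by constants tending to $1$, we may assume $\mu_j(X)\leq M(\beta)$. By Lemma \ref{lem:acsub} and \eqref{eq:ac}, there are $\varphi_j\in\PSH(X,\beta)$ with $\sup_X\varphi_j=0$ and $\langle\beta_{\varphi_j}^n\rangle\geq\mu_j$. A subsequence converges in $L^1$, and Lemma \ref{lem:closed} applies.
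\end{proof}

By Remark \ref{rem:tame}, the following statement contains Theorem \ref{thm:A}.

\begin{thm}\label{thm:range}
Assume that $\beta$ is pseudoeffective and $V$ is tame. Then \eqref{eq:vol} holds. A positive Radon measure of mass $M(\beta)$ is of the form $\langle\beta_\varphi^n\rangle$ if and only if it is non-pluripolar.
\end{thm}
\begin{proof}
By \eqref{eq:ac} and Corollary \ref{cor:mass},
\[\int_X(\beta_\varphi)_{\ac}^n\leq\int_X\langle\beta_\varphi^n\rangle\leq M(\beta)\qquad\text{for all }\varphi\in\PSH(X,\beta).\]
If $M(\beta)=0$, there is nothing more to prove. Otherwise Lemma \ref{lem:acsub}, applied to a volume form of mass $M(\beta)$, gives a function for which both inequalities are equalities. This proves \eqref{eq:vol}.

Non-pluripolar products do not charge pluripolar sets. Conversely, let $\mu$ be non-pluripolar of mass $M(\beta)$. Theorem \ref{thm:B}(1) gives $\varphi$ with $\langle\beta_\varphi^n\rangle\geq\mu$. The left-hand side has mass at most $M(\beta)=\mu(X)$, so the two measures are equal.
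\end{proof}

\section{Positivity of classes with $M(\beta)>0$}\label{s:pos}

In this section $n$ is arbitrary and $M:=M(\beta)>0$. The first proof is Demailly's mass concentration argument, as used in \cite{TW12}.

\begin{proof}[Proof of Theorem \ref{thm:B}{\rm(2)}]
Choose disjoint coordinate balls $B_i=\{|z|<1\}$ centered at the $x_i$, on which $\beta=dd^ch_i$ with $h_i\leq0$ bounded. For $0<\delta<1$, put $\gamma_i=\tau_i\max\{\log|z|,\log\delta\}$. The measure $\sum_i(dd^c\gamma_i)^n$ is non-pluripolar and has mass $\sum\tau_i^n$. By part (1), it is dominated by $\langle\beta_{\varphi_\delta}^n\rangle$ for some $\varphi_\delta\in\PSH(X,\beta)$ with $\sup_X\varphi_\delta=0$.

For $t>0$, consider the bounded psh function
\[v:=\max\{\varphi_\delta+h_i+t(|z|^2-2),\ \tau_i\log\delta-1\}\qquad\text{on }B_i .\]
The set $D=\{\gamma_i<v\}$ is relatively compact in $B_i$. On $D$ the first entry of the maximum is strictly the larger one. By the Bedford-Taylor comparison principle,
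\[\int_D(dd^c\gamma_i)^n+t^n\int_D(dd^c|z|^2)^n\leq\int_D(dd^cv)^n\leq\int_D(dd^c\gamma_i)^n .\]
So $D$ has Lebesgue measure zero, and $v\leq\gamma_i$. Letting $t\to0$ gives $\varphi_\delta+h_i\leq\gamma_i$. Any $L^1$ cluster point of $\varphi_\delta$ as $\delta\to0$ has the required poles.
\end{proof}

The next lemma iterates the Cauchy-Schwarz argument of Chiose \cite{Chi16} and Popovici \cite{Pop16}. Put
\[\mathcal P:=\Big\{\psi\in\PSH(X,\beta):\ \psi\leq-1,\ \int_X\psi\,\omega^n\geq-C_0\Big\},\]
where $C_0$ is so large that $\mathcal P$ contains all $\beta$-psh functions with supremum $-1$. This set is convex and compact in $L^1$.

\begin{lem}\label{lem:greedy}
There is $C>0$ such that for every Gauduchon form $g$ there is $\psi\in\mathcal P$ with
\[\int_X(-\psi)^{-n}\,\omega\wedge g^{n-1}\leq C\int_X\beta\wedge g^{n-1}.\]
\end{lem}
\begin{proof}
By \eqref{eq:dual}, the integral on the right is positive. We scale $g$ so that it equals $1$, and put $\nu:=\omega\wedge g^{n-1}$.

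Let $E$ be a Borel set with $\nu(E)\leq2^j$. By Lemma \ref{lem:acsub}, there is $\varphi\in\PSH(X,\beta)$ with $\sup_X\varphi=-1$ such that $T:=(\beta_\varphi)_{\ac}$ satisfies $T^n\geq M2^{-j}\one_E\,\nu$. Almost everywhere,
\[(T\wedge g^{n-1})\,(T^{n-1}\wedge\omega)\geq\frac1n\,T^n\,(\omega\wedge g^{n-1}).\]
Where $T>0$, this is the inequality $\mathrm{tr}_gT\cdot\mathrm{tr}_T\omega\geq\mathrm{tr}_g\omega$; elsewhere it is trivial.

We have $\int_XT\wedge g^{n-1}\leq1$. For $A\geq1$, inequality \eqref{eq:ac} and Lemma \ref{lem:CLN} with $v=0$ give
\[\int_{\{\varphi>-A\}}T^{n-1}\wedge\omega\leq m_{n-1}(\varphi^{(A)})\leq CA^{n-1}.\]
By the Cauchy-Schwarz inequality,
\[\nu(E\cap\{\varphi>-A\})^2\leq C_1\,2^jA^{n-1},\]
with $C_1$ independent of $g$, $E$ and $j$. Put $A_j:=(2^{j-2}/C_1)^{1/(n-1)}$, and fix $j_0\geq1$ such that $A_j\geq1$ for $j>j_0$. For such $j$ we get $\nu(E\cap\{\varphi>-A_j\})\leq2^{j-1}$.

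Choose $J>j_0$ with $\nu(X)\leq2^J$, and let $E_J=X$. By descending induction on $j=J,\dots,j_0+1$, we obtain $\varphi_j\in\mathcal P$ such that
\[E_{j-1}:=E_j\cap\{\varphi_j>-A_j\}\]
satisfies $\nu(E_{j-1})\leq2^{j-1}$. Since $\sum_{j\geq2}j^{-2}<1$, there is a convex combination $\psi\in\mathcal P$ of the $\varphi_j$ in which $\varphi_j$ has coefficient at least $j^{-2}$. On $E_j\setminus E_{j-1}$ we have $\psi\leq-j^{-2}A_j$. Hence
\[\int_X(-\psi)^{-n}d\nu\leq2^{j_0}+\sum_{j>j_0}2^j\,j^{2n}A_j^{-n}.\]
The series converges, because $A_j^{-n}$ is a constant multiple of $2^{-jn/(n-1)}$. Its sum does not depend on $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}{\rm(3)}]
Let $C$ be the constant of Lemma \ref{lem:greedy}. Let $\mathcal K$ be the set of currents $\xi$ such that $\xi\geq C^{-1}(-\psi)^{-n}\omega$ for some $\psi\in\mathcal P$. It is convex, because $t\mapsto(-t)^{-n}$ is convex on $(-\infty,-1]$. It is closed, because $\mathcal P$ is compact and this function is Lipschitz.

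By Lemmas \ref{lem:greedy} and \ref{lem:HB}, there are $\varphi\in\PSH(X,\beta)$ and $\psi\in\mathcal P$ with $\beta_\varphi\geq C^{-1}(-\psi)^{-n}\omega$. Normalize $\varphi\leq-1$ and put $\rho=(\varphi+\psi)/2$. Then $\psi\geq2\rho$, so
\[\beta_\rho\geq\tfrac12\beta_\varphi\geq2^{-n-1}C^{-1}(-\rho)^{-n}\omega .\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
By Theorem \ref{thm:A}(i), $M(\beta)\geq\int_X\langle T^4\rangle>0$. So Theorem \ref{thm:B} applies.
\end{proof}

\end{document}
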